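\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bM}{\mathbb M}
\newcommand{\bF}{\mathbf F}
\newcommand{\om}{\omega}
\newcommand{\ul}{\underline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Ballistic Motion and Self-Acceleration of the Relativistic Lorentz Electron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider the Lorentz-covariant model of a spinning extended charge coupled to the Maxwell field, due to Nodvik and to Appel and Kiessling. To our knowledge, solutions have so far been constructed only for a particle that does not accelerate. We solve the Cauchy problem locally in time and decide the stability of the solitons, for any charge, any subluminal spin, and all bare masses outside a countable set. If the bare mass exceeds an explicit threshold, small perturbations of a soliton exist for all times, the motion becomes inertial, and the field splits into a soliton and a free wave. Below the threshold the soliton is unstable: the particle accelerates by itself. Without spin, the threshold is one third of the electrostatic energy.

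\tableofcontents

\section{Background from Physics and Equations of Motion}
This paper is about the motion of a classical electron of finite size in its own electromagnetic field. The mathematical theory of this problem has been developed for Abraham's model, in which the charge is rigid in the laboratory frame and Lorentz invariance is therefore broken \cite{Sp,KuS}. Lorentz's electron is rigid in its own instantaneous rest frame. Covariant equations for it, including its rotation, were derived by Nodvik \cite{No} and completed with a relativistic bare inertia by Appel and Kiessling \cite{AK1}. One expects that a slightly disturbed electron radiates and returns to inertial motion. We prove that this is true above a sharp threshold for the bare mass, and false below it.

We use Gaussian units with $c=1$, and write the equations of \cite{AK1} in a Fermi--Walker frame. Let $z(\tau)$ be the world line of the center of the particle, parametrized by proper time. Let $u,e_1,e_2,e_3$ be an orthonormal frame along it, and put $\ul b:=\sum_i b_ie_i$ for $b\in\R^3$. The acceleration $a(\tau)\in\R^3$ determines the frame through
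\begin{equation}\label{frame}
\dot z=u,\qquad \dot u=\ul a,\qquad \dot e_i=a_iu .
\end{equation}
The rest space $\Sigma_\tau$ at proper time $\tau$ consists of the points
\[
X(\tau,\xi):=z(\tau)+\ul\xi,\quad \xi\in\R^3 .
\]
One has $\partial_\tau X=Nu$, with $N:=1+a\cdot\xi$.

In its rest space the particle has a charge density $\rho$ and a mass distribution $m_b\mu$, both supported in the ball $|\xi|\le R$. We assume that $\rho\not\equiv0$ is real, smooth and spherically symmetric, that $m_b>0$, and that $\mu$ is a spherically symmetric probability measure other than the point mass at $0$. The particle rotates with angular velocity $\om(\tau)\in\R^3$ relative to the frame. A motion is \emph{admissible} if
\[
|a|R<1,\qquad |\om|R<1 .
\]
The curves $X(\cdot,\xi)$, $|\xi|\le R$, are then timelike, so each meets a given $\Sigma_\tau$ only once. They fill a tube on which $(\tau,\xi)$ are coordinates. The four-current vanishes outside this tube, and inside it is
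\begin{equation}\label{current}
J(X(\tau,\xi))=\rho(\xi)\,u+N^{-1}\ul{j_\om(\xi)},\qquad j_b(\xi):=\rho(\xi)\,b\times\xi .
\end{equation}
It is conserved, since $\nabla\cdot j_b=0$. The electromagnetic field solves Maxwell's equations with source $J$. We denote by $\bF(\tau,\xi)=(E,B)$ its components at the point $X(\tau,\xi)$, taken in the frame at $\tau$.

The bare spin and the bare (``gyrational'') mass are
\[
S(\om):=\nabla\Lambda(\om),\qquad \cM(\om):=\om\cdot S-\Lambda=m_b\int\frac{d\mu(\xi)}{\sqrt{1-|\om\times\xi|^2}},
\]
where $\Lambda(\om):=-m_b\int\sqrt{1-|\om\times\xi|^2}\,d\mu$. The function $\Lambda$ is radial and has a positive definite Hessian. With
\[
f:=N\rho E+j_\om\times B,\qquad h:=\int\xi\,(j_\om\cdot E)\,d\xi,
\]
the equations for the particle read
\[
\frac{d}{d\tau}\big(\cM u-\ul h\big)=\Big(\int j_\om\cdot E\,d\xi\Big)u+\int\ul f\,d\xi,\qquad \frac{d}{d\tau}S=\int\xi\times f\,d\xi .
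\]
The term $-\ul h$ is Nodvik's spin-orbit momentum. The $u$-component of the first equation follows from the second, because $\dot\cM=\om\cdot\dot S=\int j_\om\cdot E+a\cdot h$. What remains is
\begin{equation}\label{eom}
\cM a=\int f\,d\xi+\dot h,\qquad \dot S=\int\xi\times f\,d\xi .
\end{equation}

Let $E_0$ and $B_b$ be the decaying solutions of
\[
\nabla\cdot E_0=4\pi\rho,\quad\nabla\times E_0=0,\qquad \nabla\cdot B_b=0,\quad\nabla\times B_b=4\pi j_b .
\]
For each constant $\om$ with $|\om|R<1$ there is a solution with $a=0$ and $\bF=F_\om:=(E_0,B_\om)$. These solutions and their Poincar\'e transforms are the \emph{solitons}.

Three versions of the problem should be distinguished.
\begin{itemize}
\item \emph{Abraham's model.} Global existence and convergence to solitons are known under various hypotheses; see \cite{KS,BD,IKM}, and \cite{IKS,Ko} for a rotating charge. The model is unstable if the bare mass is taken negative \cite{BD}.
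\item \emph{The gyroscopic Lorentz model}, in which the center stays at rest. Appel and Kiessling \cite{AK2} proved global existence and uniqueness. For data with a rotation-reflection symmetry their solutions solve the full equations, and they converge exponentially fast to a soliton if the electrostatic mass is smaller than the bare mass.
\item \emph{The full Lorentz model} \eqref{frame}--\eqref{eom}. Its Cauchy problem was formulated in \cite{AK1}; see also \cite{Sp}. We know of no existence theorem for it that allows $a\neq0$.
\end{itemize}
We treat the full model. Its particular difficulty is that the current, the force, and the hyperplanes on which the force is evaluated all depend on the unknown acceleration.

Our scheme of proof comes from the work of Fr\"ohlich and Gang \cite{FG} on a tracer particle in a Bose gas. They pass to the frame of the particle and subtract the traveling wave that belongs to the instantaneous velocity. The remainder is driven by the acceleration, and its propagator is explicit because translations are symmetries. The resulting equation with memory is closed, at weak coupling, by a weighted supremum of the acceleration. Here the Poincar\'e group takes the place of the translations, and the explicit propagator prevents any loss of derivatives. The coupling is not small, so we must also invert the linear part of the memory equation. We do this using the sign of the radiated power, a device familiar from work such as \cite{IKV}.

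The main result, Theorem \ref{main}, is stated in Section 2 and has five parts. Section 3 contains the proof of Part (1), Section 4 those of Parts (2) and (3), and Sections 5 and 6 those of Parts (4) and (5). Two computations are deferred to appendices.

\textit{Notations}: For fields $Z=(E,B)$ on $\R^3$ we set
\[
\cA Z:=(\nabla\times B,-\nabla\times E),\qquad \langle Z,Z'\rangle:=\frac1{4\pi}\int\bar Z\cdot Z'\,d\xi,
\]
\[
\|Z\|_R:=\sup_{|\xi|\le R}|Z|,\qquad [Z]_\sigma:=\sum_{|\alpha|\le1}\sup_\xi\,(1+|\xi|)^{\sigma+|\alpha|}|\partial^\alpha Z| .
\]
We call $Z$ \emph{transverse} if $\nabla\cdot E=\nabla\cdot B=0$. The operator $\cA$ is skew-adjoint on transverse $L^2$ fields, and $e^{t\cA}$ is the free Maxwell evolution. Laplace transforms are written $\tilde k(\lambda):=\int_0^\infty e^{-\lambda s}k(s)\,ds$.

\section{Statement of the Main Result}
By Poincar\'e invariance we may assume that $z(0)=0$ and that the initial frame is the standard one, so that $\Sigma_0=\{t=0\}$. The Cauchy data are $\omega(0)$ and
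\[
\bF(0)=F_{\om(0)}+Z_0,\qquad Z_0\text{ smooth and transverse.}
\]
Every smooth field that satisfies the constraints on $\Sigma_0$ has this form.

A \emph{solution} on $[0,\tau_*)$ is a smooth admissible motion for which \eqref{eom} holds, the field being the smooth solution of Maxwell's equations with these data and the source \eqref{current}. To define that field on $\Sigma_\tau$ for $0\le\tau\le\tau_1<\tau_*$, extend the motion from $[0,\tau_1]$ to a smooth admissible motion on $\R$ with compactly supported $a$. Formula \eqref{duh} below shows that the choice of extension is irrelevant.

The threshold involves three positive constants determined by $\rho$:
\[
\cE:=\frac1{8\pi}\int|E_0|^2,\qquad \kappa|b|^2:=\frac1{4\pi}\int|B_b|^2,\qquad \beta:=\frac{8\pi}{15}\int\rho^2|\xi|^4 .
\]
We put
\begin{equation}\label{theta}
\Theta_\parallel(\om):=\frac\cE3+\Big(\beta+\frac{3\kappa}{10}\Big)|\om|^2,\qquad
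\Theta_\perp(\om):=\frac\cE3+\Big(2\beta-\frac{2\kappa}{5}\Big)|\om|^2 .
\end{equation}

\begin{theorem}\label{main}
Fix $\rho$, $\mu$ and $\om_0$, with $|\om_0|R<1$. There is a bounded, countable, relatively closed set $\cN\subset(0,\infty)$ such that, for every $m_b\notin\cN$ and every $\sigma>3/2$, there are positive constants $\epsilon_0$ and $C$ with the following properties. Consider the hypotheses
\begin{itemize}
\item[(A)] the data are close to the soliton: $|\om(0)-\om_0|+[Z_0]_\sigma\le\epsilon_0$;
\item[(B)] the bare mass is above threshold: $\cM(\om_0)>\max\{\Theta_\parallel(\om_0),\Theta_\perp(\om_0)\}$.
\end{itemize}
If (A) holds, then:
\begin{itemize}
\item[(1)] The Cauchy problem has a unique solution on some interval $[0,\tau_*)$.
\end{itemize}
If (A) and (B) hold, then:
\begin{itemize}
\item[(2)] The solution exists and is unique for all $\tau\ge0$, and
\[
|a(\tau)|+|\dot\om(\tau)|\le C[Z_0]_\sigma(1+\tau)^{-\sigma}.
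\]
The decay is exponential if $Z_0$ has compact support.
\item[(3)] The motion becomes inertial: $u(\tau)\to u_\infty$ and $\om(\tau)\to\om_\infty$, as $\tau\to\infty$. If $\sigma>2$, then $z(\tau)-\tau u_\infty$ converges. If $Z_0$ vanishes on $|\xi|\le R$, then $|\om_\infty|=|\om(0)|$.
\item[(4)] There is a source-free Maxwell field of finite energy, with components $\bF_{\rm out}(\tau)$ on $\Sigma_\tau$, such that
\[
\|\bF(\tau)-F_{\om_\infty}-\bF_{\rm out}(\tau)\|_{L^2(\R^3)}\le C[Z_0]_\sigma(1+\tau)^{1-\sigma}.
\]
\end{itemize}
If (B) fails, then:
\begin{itemize}
\item[(5)] The soliton is unstable. There are $\delta_0>0$ and a sequence of data with $|\om(0)-\om_0|+[Z_0]_2\to0$, such that each of the corresponding solutions reaches a time at which $|a|\ge\delta_0$ and $\|\bF-F_\om\|_R\ge\delta_0$.
\end{itemize}
\end{theorem}

For $\om_0=0$, condition (B) reads $m_b>\cE/3$. In this case the linearized equation for $a$ is that of Abraham's model with bare mass $m_b-\cE/3$. The shift is the correction by which Fermi \cite{Fe} turned the electromagnetic mass $\frac43\cE$ into $\cE$. If, in addition, the radial function $\hat\rho$ and its derivative have no zeros on $(0,\infty)$, then $\cN=\{\cE/3\}$; see Appendix B.

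With spin there is a further effect. If $\rho\ge0$ has a fixed total charge and is concentrated in a shell of fixed radius and thickness $d$, then $\beta\ge{\rm const}/d$, by the Schwarz inequality. Thus, for $\om_0\ne0$, the threshold tends to infinity as $d\to0$. The unstable mode is odd under spatial inversion, and it cannot be seen when the center is held at rest.

The theorem does not cover surface charges or the masses in $\cN$, and its global statements concern data near a soliton. Local existence for large data is part of Proposition \ref{local}.

\section{An Application of Poincar\'e Invariance: Proof of Part (1)}
We first derive the equation for $\bF$. In the frame at $\tau$, the charge density on $\Sigma_\tau$ is $\rho$ and the current density is $j_\om/N$. When $\tau$ increases by $d\tau$, the point $X$ moves by $N\,d\tau$ in the time direction. The frame is boosted by the velocity $a\,d\tau$, which adds $(a\times B,-a\times E)\,d\tau$ to the components. Since $\nabla N=a$, Maxwell's equations give
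\begin{equation}\label{maxw}
\partial_\tau\bF=\cA(N\bF)-4\pi(j_\om,0),\qquad \nabla\cdot E=4\pi\rho,\qquad\nabla\cdot B=0 .
\end{equation}
This holds for all $\xi\in\R^3$, including the region where $N\le0$.

We subtract the instantaneous soliton, and define
\[
Z=(E',B'):=\bF-F_{\om(\tau)},\qquad w:=(a,\dot\om)\in\R^6 .
\]
The field $Z$ is transverse. Since $\cA F_\om=4\pi(j_\om,0)$, it satisfies
\begin{equation}\label{Zeq}
\partial_\tau Z=\cA(NZ)+\Gamma(\om)w,\qquad \Gamma(\om)(a,b):=Y_a-V_b,
\end{equation}
where
\[
Y_a:=\cA\big((a\cdot\xi)F_\om\big)=\big(a\times B_\om+4\pi(a\cdot\xi)j_\om,\ -a\times E_0\big),\qquad V_b:=(0,B_b).
\]
The fields $Y_a$ and $V_b$ are smooth, transverse, and harmonic for $|\xi|>R$. Their derivatives of order $\alpha$ are $O((1+|\xi|)^{-2-|\alpha|})$.

The homogeneous part of \eqref{Zeq} can be solved explicitly. Let $Y$ be smooth and transverse, and let $g$ be a proper orthochronous Poincar\'e transformation. Take the source-free Maxwell field with data $Y$ at $t=0$, and let $\cU(g)Y$ be its components, in the frame $g$, on the hyperplane $g(\{t=0\})$. Then $(\cU(g)Y)(\xi)$ is a smooth function of $(g,\xi)$. Let $g(\tau)$ be the transformation that carries the standard frame to the frame at $\tau$, and set
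\[
U(\tau,s):=\cU\big(g(s)^{-1}g(\tau)\big).
\]
By \eqref{maxw} without sources, $U(\tau,s)Y$ solves $\partial_\tau Z=\cA(NZ)$ and equals $Y$ at $\tau=s$.

Every smooth solution of this homogeneous equation satisfies
\[
\partial_\tau|Z|^2+2\nabla\cdot(N\,E'\times B')=-2a\cdot(E'\times B').
\]
Integrate over balls whose radius obeys $\dot r=-(1+|a|r)$, so that the boundary terms have a favorable sign. It follows that smooth solutions are determined by their data, and that
\begin{equation}\label{L2}
\|U(\tau,s)Y\|_{L^2}^2\le\exp\Big|\int_s^\tau|a|\Big|\ \|Y\|^2_{L^2}.
\end{equation}
For $\tau<s$ one uses the same argument with time reversed. By uniqueness,
\begin{equation}\label{duh}
Z(\tau)=U(\tau,0)Z_0+\int_0^\tau U(\tau,s)\,\Gamma(\om(s))\,w(s)\,ds .
\end{equation}

Next, we express the force and the torque in terms of $Z$. Let $\Theta(\om)$ be the symmetric matrix with eigenvalue $\Theta_\parallel$ along $\om$ and $\Theta_\perp$ on the orthogonal plane. Let
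\[
\bM(\om):=\begin{pmatrix}\cM(\om)-\Theta(\om)&0\\0&\nabla^2\Lambda(\om)\end{pmatrix},\qquad M:=\cM+\cE+\frac\kappa2|\om|^2 .
\]
The number $M$ is the total rest energy of the soliton.

\begin{lemma}\label{force}
Equations \eqref{eom} are equivalent to
\begin{equation}\label{red}
\bM(\om)w=\cL(\om)Z+\cQ(\om)(w,Z),
\end{equation}
where $\cL$ is linear, $\cQ$ is bilinear, and both depend polynomially on $\om$. For $|\om|R\le1$ they obey $|\cL Z|\le C\|Z\|_R$ and $|\cQ(w,Z)|\le C|w|\,\|Z\|_R$. Moreover, for $a,b,c\in\R^3$ and transverse $Z\in L^2$,
\begin{align}
b\cdot(\cM-\Theta)a&=M\,a\cdot b-\langle Y_b,Y_a\rangle,\label{massid}\\
(b,c)\cdot\cL Z&=\langle-\cA Y_b+\cA V_c+V_{c\times\om},\ Z\rangle .\label{Lid}
\end{align}
\end{lemma}
The proof is given in Appendix A. Equations \eqref{duh} and \eqref{red} form a closed system for $w$, in which no derivative of $w$ appears.

\begin{proposition}\label{local}
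Let $|\om(0)|R<1$, and let $Z_0$ be smooth and transverse, of any size. Suppose that the matrix $\bM(\om)-\cQ(\om)(\cdot,Z)$ is invertible at $\tau=0$, and that the value $a(0)$ determined by \eqref{red} satisfies $|a(0)|R<1$. Then the Cauchy problem has a unique local solution. It can be continued, uniquely, as long as $w$ and the inverse of this matrix stay bounded, and $|a|R$ and $|\om|R$ stay bounded away from $1$.
\end{proposition}
\begin{proof}
Where the matrix is invertible, \eqref{red} has the form $w=\Phi(\om,Z)$. Here $\Phi$ is a smooth function of $\om$ and of the restriction of $Z$ to $|\xi|\le R$, in the norm $\|\cdot\|_R$.

Given a continuous function $w$, define $\om$ by integration, $g$ by the linear equations \eqref{frame}, and $Z$ by \eqref{duh}. The map $\Gamma$ is affine in $\om$, and $\cU(g)Y$ is smooth in $g$. Hence, for $w_1,w_2$ in a bounded set and $\tau$ bounded,
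\[
|\om_1-\om_2|(\tau)+|g_1-g_2|(\tau)+\|Z_1-Z_2\|_R(\tau)\le C\int_0^\tau|w_1-w_2|\,ds .
\]
Also $|\om(\tau)-\om(0)|+\|Z(\tau)-Z_0\|_R\le C\tau$. So, for small $\tau_1$, the map $w\mapsto\Phi(\om,Z)$ is a contraction of a small ball in $C([0,\tau_1])$ about the constant $w(0)$.

If $w\in C^k$, then $\om$, $g$ and $Z$ are $C^{k+1}$ in $\tau$, and so is $w=\Phi(\om,Z)$. The fixed point is therefore smooth. The Maxwell field that it generates is given by \eqref{duh}, so that \eqref{eom} holds. Conversely, every solution satisfies \eqref{duh} and \eqref{red}, which gives uniqueness.

If the stated bounds hold on a finite interval $[0,\tau_*)$, then $\om$, $g$, $Z$, and hence $w$, have limits at $\tau_*$. The argument can then be restarted there.
\end{proof}

The set $\cN$, defined in Proposition \ref{spec} below, contains all $m_b$ for which $\bM(\om_0)$ is singular. Thus (A), with $\epsilon_0$ small, implies the hypotheses of Proposition \ref{local}. This proves Part (1).

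\section{Effective Dynamics of the Particle: Proofs of Parts (2) and (3)}
We start by showing that the memory in \eqref{duh} is finite at the location of the particle. Let $T:=3R$. We shall use Kirchhoff's formula, valid for smooth transverse $Y$:
\begin{equation}\label{kirch}
(e^{t\cA}Y)(x)=\frac1{4\pi}\int_{|n|=1}\big(Y+t\,n\cdot\nabla Y+t\,\cA Y\big)(x+tn)\,dn .
\end{equation}

\begin{lemma}\label{huy}
Let $Y=\Gamma(\om)w$, with $\om$ and $w$ arbitrary constant vectors. Then $(e^{t\cA}Y)(x)=0$ for $|x|<t-R$. There is a $\delta_1>0$ such that $\|U(\tau,s)Y\|_R=0$ whenever $\tau-s\ge T$ and $|a|\le\delta_1$ on $[s,\tau]$.
\end{lemma}
\begin{proof}
The field $\partial_t^2e^{t\cA}Y=e^{t\cA}\Delta Y$ has data supported in $|x|\le R$. By \eqref{kirch} it vanishes for $|x|<t-R$. For fixed $x$, the function $(e^{t\cA}Y)(x)$ is thus affine in $t>|x|+R$. It tends to $0$, again by \eqref{kirch}, and so it vanishes there.

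Now use the coordinates of the frame at $s$. If $a=0$, the points $X(s+T,\xi)$, $|\xi|\le R$, form a compact subset of the open cone $|x|<t-R$. They remain in the cone if $|a|\le\delta_1$, with $\delta_1<1/R$ small. At later times the curves $X(\cdot,\xi)$ stay in the cone, because they are timelike.
\end{proof}

We freeze the coefficients at the soliton, and define
\[
\bM_0:=\bM(\om_0),\qquad\cK(s):=-\cL(\om_0)e^{s\cA}\Gamma(\om_0),\qquad D(\lambda):=\bM_0+\tilde\cK(\lambda).
\]
The real $6\times6$ matrix $\cK(s)$ is continuous and vanishes for $s\ge2R$. Put $w(\tau)=0$ for $\tau<0$, and $Z^{\rm in}(\tau):=U(\tau,0)Z_0$. As long as $|a|\le\delta_1$, equations \eqref{duh} and \eqref{red} become
\begin{equation}\label{volt}
\bM_0w(\tau)+\int_0^T\cK(s)w(\tau-s)\,ds=\cR(\tau),
\end{equation}
where
\begin{align}
\cR(\tau)={}&\cL(\om(\tau))Z^{\rm in}(\tau)+\big[\bM_0-\bM(\om(\tau))\big]w(\tau)+\cQ(\om(\tau))\big(w(\tau),Z(\tau)\big)\nonumber\\
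&+\int_0^T\big[\cL(\om(\tau))U(\tau,\tau-s)\Gamma(\om(\tau-s))+\cK(s)\big]w(\tau-s)\,ds .\label{rem}
\end{align}

The left side of \eqref{volt} is controlled by the next proposition, which is proven in Appendix B.

\begin{proposition}\label{spec}
Let $\cN$ be the set of $m_b>0$ for which $\det\bM_0=0$, or $\det D(i\nu)=0$ for some real $\nu$. This set is bounded, countable and relatively closed. Let $m_b\notin\cN$.
\begin{itemize}
\item[(i)] If (B) holds, then $\det D$ has no zeros in $\Re\lambda\ge0$.
\item[(ii)] If (B) fails, then $\det D$ has a finite, nonzero number of zeros in $\Re\lambda>0$. The corresponding null vectors have the form $(c,0)$, with $c\in\mathbb C^3$.
\end{itemize}
\end{proposition}

We combine it with the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $k\in L^1(\R_+)$ is matrix valued and $\det(1+\tilde k(\lambda))\ne0$ for $\Re\lambda\ge0$, then $(1+\tilde k)^{-1}-1$ is the Laplace transform of a function in $L^1(\R_+)$. Applying this to $e^{-\theta s}\bM_0^{-1}\cK(s)$, we see that if $\det D\ne0$ in $\Re\lambda\ge\theta$, then
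\begin{equation}\label{PW}
D(\lambda)^{-1}=\bM_0^{-1}+\tilde r(\lambda),\qquad\int_0^\infty e^{-\theta s}|r(s)|\,ds<\infty .
\end{equation}

Assume (A) and (B). The function $D$ is entire, and it tends to $\bM_0$ as $|\lambda|\to\infty$ in $\Re\lambda\ge-1$. By Proposition \ref{spec}(i), \eqref{PW} therefore holds with $\theta=-\gamma$, for some $\gamma>0$. Thus \eqref{volt} gives
\begin{equation}\label{inv}
w(\tau)=\bM_0^{-1}\cR(\tau)+\int_0^\tau r(s)\cR(\tau-s)\,ds .
\end{equation}

Let $\delta\le\delta_1$ be small, and let $\epsilon_0$ be much smaller than $\delta$. Consider an interval $[0,\tau_1]$ on which
\begin{equation}\label{boot}
|w(\tau)|+|\om(\tau)-\om_0|+\int_0^\tau|w|\,ds\le\delta .
\end{equation}
Since $|w(0)|\le C\epsilon_0$, such intervals exist. The constants below do not depend on $\delta$, $\epsilon_0$ or $\tau_1$.

On $[0,\tau_1]$ the velocity of the particle is at most $1/2$, and $N\ge1/2$ for $|\xi|\le R$. For such $\xi$ the point $(t,x)=X(\tau,\xi)$ therefore satisfies $t\ge\tau/2$ and $|x|\le R+t/2$. In \eqref{kirch} we then have $|x+tn|\ge t/2-R$, which yields
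\begin{equation}\label{inc}
\|Z^{\rm in}(\tau)\|_R\le C[Z_0]_\sigma(1+\tau)^{-\sigma}.
\end{equation}
By \eqref{duh} and Lemma \ref{huy},
\begin{equation}\label{Zloc}
\|Z(\tau)\|_R\le\|Z^{\rm in}(\tau)\|_R+C\sup_{[\tau-T,\tau]}|w|\le C\delta .
\end{equation}
For $0\le s\le\min\{T,\tau\}$, the transformation $g(\tau-s)^{-1}g(\tau)$ differs from the time translation by $s$ by $O(\delta)$. Both square brackets in \eqref{rem} are thus $O(\delta)$, and we obtain
\begin{equation}\label{Rest}
|\cR(\tau)|\le C\|Z^{\rm in}(\tau)\|_R+C\delta\sup_{[\tau-T,\tau]}|w| .
\end{equation}

As in \cite{FG}, we introduce the majorant
\[
G(\tau):=\max_{0\le s\le\tau}(1+s)^\sigma|w(s)| .
\]
Insert \eqref{inc} and \eqref{Rest} into \eqref{inv}, and use $1+\tau\le(1+s)(1+\tau-s)$ together with the exponential integrability of $r$. The result is
\[
G(\tau_1)\le C[Z_0]_\sigma+C\delta\,G(\tau_1).
\]
We fix $\delta$ so small that $C\delta\le1/2$. Then $G(\tau_1)\le2C[Z_0]_\sigma$. Since $\sigma>1$, the left side of \eqref{boot} is at most $C'\epsilon_0$, which is less than $\delta/2$ for small $\epsilon_0$.

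By continuity, \eqref{boot} holds on the whole interval of existence. By \eqref{boot} and \eqref{Zloc}, the conditions for continuation in Proposition \ref{local} are met. The solution is therefore global and unique, with the decay stated in Part (2).

If $Z_0$ has compact support, then \eqref{kirch} shows that $\|Z^{\rm in}(\tau)\|_R=0$ for large $\tau$. The same estimate, with the weight $e^{\gamma s}$ in place of $(1+s)^\sigma$, then shows that $e^{\gamma\tau}|w(\tau)|$ is bounded. (We choose $\delta$ small enough for both weights.) This proves Part (2).

Since $w$ is integrable, $\om$ converges, and so does the frame, by \eqref{frame}. Moreover $|u-u_\infty|\le C(1+\tau)^{1-\sigma}$, which is integrable if $\sigma>2$.

The last claim of Part (3) follows from a conservation law known from \cite{AK1}. Put $\ell[B]:=\int\rho\,\xi\,(\xi\cdot B)\,d\xi$. We show in Appendix A that $\ell[B_\om]=\kappa\om$, and that
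\begin{equation}\label{casimir}
\frac d{d\tau}\big(S+\ell[B]\big)=\om\times\big(S+\ell[B]\big).
\end{equation}
Hence $|S(\om)+\kappa\om+\ell[B']|$ is constant. By \eqref{inc}, \eqref{Zloc} and Part (2), $\ell[B']\to0$. If $Z_0$ vanishes on $|\xi|\le R$, then $|S(\om)+\kappa\om|$ has the same value at $\om(0)$ and at $\om_\infty$. This quantity is a strictly increasing function of $|\om|$, and Part (3) follows.

\section{The State of the Electromagnetic Field, as $\tau\to\infty$: Proof of Part (4)}
By \eqref{L2} and \eqref{boot}, the operators $U(\tau,s)$, $\tau,s\ge0$, extend to uniformly bounded operators on transverse $L^2$ fields. They satisfy $U(\tau,0)U(0,s)=U(\tau,s)$. We have $Z_0\in L^2$, because $\sigma>3/2$, and $\|\Gamma(\om)w\|_{L^2}\le C|w|$. So the integral in
\[
Z_+:=Z_0+\int_0^\infty U(0,s)\Gamma(\om(s))w(s)\,ds
\]
converges in $L^2$. The source-free field with data $Z_+$ on $\Sigma_0$ has the components $\bF_{\rm out}(\tau)=U(\tau,0)Z_+$ on $\Sigma_\tau$. By \eqref{duh},
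\[
\bF(\tau)-F_{\om_\infty}-\bF_{\rm out}(\tau)=V_{\om(\tau)-\om_\infty}-\int_\tau^\infty U(\tau,s)\Gamma(\om(s))w(s)\,ds .
\]
Both terms on the right have $L^2$ norm at most $C\int_\tau^\infty|w|\,ds$. Part (4) now follows from Part (2).

\section{Self-Acceleration Below the Threshold: Proof of Part (5)}
Suppose that (B) fails and $m_b\notin\cN$. Let $\lambda$ be a zero of $\det D$ whose real part $\gamma>0$ is maximal. Let $(c,0)$ be a unit null vector of $D(\lambda)$, chosen real if $\lambda$ is real. Then
\[
w_1(\tau):=\Re\big(e^{\lambda\tau}(c,0)\big)
\]
is a nonzero solution, on all of $\R$, of \eqref{volt} with $\cR=0$. Also, \eqref{PW} holds with $\theta=2\gamma$.

We first construct a motion that leaves the soliton at $\tau=-\infty$ without any incoming radiation. For continuous $w=(a,b)$ on $(-\infty,0]$, let $\|w\|_*:=\sup e^{-\gamma\tau}|w(\tau)|$. If $\|w\|_*\le2\epsilon$, with $\epsilon$ small, define the relative frames $g(s)^{-1}g(\tau)$ by \eqref{frame}, and put
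\[
\om(\tau):=\om_0+\int_{-\infty}^\tau b\,ds,\qquad Z[w](\tau):=\int_{\tau-T}^\tau U(\tau,s)\Gamma(\om(s))w(s)\,ds .
\]
Let $\cR[w]$ be given by \eqref{rem}, with $Z=Z[w]$ and $Z^{\rm in}=0$.

Each term of $\cR[w](\tau)$ is a product of two factors that vanish at $w=0$, up to a bounded Lipschitz coefficient. Each of these factors is Lipschitz in $w$, for the norm $\|\cdot\|_*$, with constant $Ce^{\gamma\tau}$. Therefore $\cR[0]=0$, and
\[
|\cR[w]-\cR[w']|(\tau)\le C\epsilon\,e^{2\gamma\tau}\|w-w'\|_* .
\]
It follows that, for small $\epsilon$, the map
\[
w\mapsto\epsilon w_1+\bM_0^{-1}\cR[w]+\int_0^\infty r(s)\cR[w](\cdot-s)\,ds
\]
is a contraction of the ball $\|w\|_*\le2\epsilon$. Its fixed point solves \eqref{volt}, and hence \eqref{red} with $Z=Z[w]$. It is smooth, by the argument in the proof of Proposition \ref{local}, and
\[
a(\tau)=\epsilon\Re(e^{\lambda\tau}c)+O(\epsilon^2e^{2\gamma\tau}).
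\]
Fix such an $\epsilon$, and a time $\tau_0\le0$ with $a(\tau_0)\ne0$. By \eqref{red}, $\|Z[w](\tau_0)\|_R\ne0$. Let $\delta_0$ be the smaller of the two numbers $|a(\tau_0)|$ and $\|Z[w](\tau_0)\|_R$.

Now let $\tau_n\to-\infty$, and take as Cauchy data $\om(\tau_n)$ and $Z_n:=Z[w](\tau_n)$. For the motion $w(\tau_n+\cdot)$, formula \eqref{duh} gives the field
\[
\int_{\tau_n-T}^\tau U(\tau,s)\Gamma(\om(s))w(s)\,ds,\qquad\tau_n\le\tau\le0 .
\]
By Lemma \ref{huy}, this field agrees with $Z[w](\tau)$ on $|\xi|\le R$. So $w(\tau_n+\cdot)$ is the solution with these data, and it has the required properties at the time $\tau_0-\tau_n$.

It remains to check that the data tend to the soliton. Clearly $\om(\tau_n)\to\om_0$. For $\tau_n-T\le s\le\tau_n$, the hyperplane $\Sigma_{\tau_n}$ lies in the region $|t|\le C+|x|/2$ of the frame at $s$, and on it $1+|x|$ is comparable to $1+|\xi|$. In this region, \eqref{kirch} bounds $e^{t\cA}\Gamma w$ by $C|w|(1+|x|)^{-2}$, and its first derivatives by $C|w|(1+|x|)^{-3}$. Hence $[Z_n]_2\le Ce^{\gamma\tau_n}\to0$. This completes the proof of Theorem \ref{main}.

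\appendix
\section{Proof of Lemma \ref{force}}
We write $j=j_\om$. All integrals are over $\xi\in\R^3$.

\textit{The force.} By parity, $\int\rho E_0=\int j\times B_\om=0$. By spherical symmetry and the identity $\int\rho\,\xi\cdot E_0=\cE$, we have $\int\rho\,(a\cdot\xi)E_0=\frac13\cE a$. Therefore
\[
b\cdot\int f=\frac\cE3\,a\cdot b+\int\big[N\rho\,b\cdot E'+(b\times j)\cdot B'\big].
\]
Since $j\cdot E_0=0$, we have $b\cdot h=\int(b\cdot\xi)\,j\cdot E'$. Differentiating, and using \eqref{Zeq}, we find
\[
b\cdot\dot h=\int(b\cdot\xi)\,j_{\dot\om}\cdot E'+\int N\,\nabla\times\big((b\cdot\xi)j\big)\cdot B'+\Pi(a,b)+\Xi(a,b),
\]
where
\[
\Pi(a,b):=\int(b\cdot\xi)\,j\cdot(a\times B_\om),\qquad\Xi(a,b):=4\pi\int(a\cdot\xi)(b\cdot\xi)|j|^2 .
\]
So the first equation in \eqref{eom} is the first row of \eqref{red}, with
\begin{align*}
b\cdot\Theta a&=\frac\cE3\,a\cdot b+\Pi(a,b)+\Xi(a,b),\\
(b,0)\cdot\cL Z&=\int\rho\,b\cdot E'+\int\big[b\times j+\nabla\times((b\cdot\xi)j)\big]\cdot B',\\
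(b,0)\cdot\cQ(w,Z)&=\int\big[(a\cdot\xi)\rho\,b+(b\cdot\xi)j_{\dot\om}\big]\cdot E'+\int(a\cdot\xi)\,\nabla\times((b\cdot\xi)j)\cdot B' .
\end{align*}

We check that this matrix $\Theta$ has the eigenvalues \eqref{theta}. From $4\pi j\times B_\om=(B_\om\cdot\nabla)B_\om-\frac12\nabla|B_\om|^2$ and an integration by parts,
\begin{equation}\label{Pi}
\Pi(a,b)=\frac1{4\pi}\int(a\cdot B_\om)(b\cdot B_\om)-\frac\kappa2|\om|^2\,a\cdot b .
\end{equation}
In particular, $\Pi$ is symmetric. The Fourier transform of $B_\om$ is a radial function times $\om-(\om\cdot n)n$, where $n=k/|k|$. On the unit sphere, $\sin^2\vartheta$, $\sin^4\vartheta$ and $\sin^2\vartheta\cos^2\vartheta$ have the averages $\frac23$, $\frac8{15}$ and $\frac2{15}$. The component of $B_\om$ along $\om$ thus carries the fraction $\frac45$ of $\int|B_\om|^2$, and each of the other two carries $\frac1{10}$. So $\Pi$ has the eigenvalue $\frac3{10}\kappa|\om|^2$ along $\om$ and $-\frac25\kappa|\om|^2$ across it. The same averages give the eigenvalues $\beta|\om|^2$ and $2\beta|\om|^2$ for $\Xi$. This yields \eqref{theta}.

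To prove \eqref{massid}, we expand the scalar product:
\[
\langle Y_b,Y_a\rangle=\frac1{4\pi}\int(b\times B_\om)\cdot(a\times B_\om)+2\Pi+\Xi+\frac43\cE\,a\cdot b .
\]
By \eqref{Pi}, the first term equals $\frac\kappa2|\om|^2a\cdot b-\Pi$. Hence
\[
\langle Y_b,Y_a\rangle=\Big(\cE+\frac\kappa2|\om|^2\Big)a\cdot b+b\cdot\Theta a,
\]
which is \eqref{massid}.

Next, we have
\[
\nabla\times(b\times E_0)=4\pi\rho\,b-\nabla(b\cdot E_0),\qquad\nabla\times(b\times B_\om)=4\pi\,b\times j-\nabla(b\cdot B_\om).
\]
Consequently
\[
-\cA Y_b=4\pi\Big(\rho\,b,\ b\times j+\nabla\times((b\cdot\xi)j)\Big)-\Big(\nabla(b\cdot E_0),\nabla(b\cdot B_\om)\Big).
\]
The gradients are orthogonal to transverse $L^2$ fields. This proves \eqref{Lid} for $c=0$.

\textit{The torque.} The identity $(c\times\xi)\times(\om\times\xi)=\big(\xi\cdot(c\times\om)\big)\xi$ gives
\begin{equation}\label{torque}
c\cdot\int\xi\times f=\int N\,j_c\cdot E+(c\times\om)\cdot\ell[B].
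\end{equation}
We also have
\begin{equation}\label{curl}
\nabla\times\big(\rho\,(c\cdot\xi)\,\xi\big)=j_c .
\end{equation}
So $4\pi\rho(c\cdot\xi)\xi-B_c$ is a curl-free $L^2$ field, and $c\cdot\ell[B]=\frac1{4\pi}\int B_c\cdot B$ for divergence-free $B\in L^2$. In particular, $\ell[B_\om]=\kappa\om$.

Since $j_c\cdot E_0=0$ and $(c\times\om)\cdot\om=0$, the soliton field drops out of \eqref{torque}. The second equation in \eqref{eom} is therefore the second row of \eqref{red}, with
\[
(0,c)\cdot\cL Z=\int j_c\cdot E'+(c\times\om)\cdot\ell[B'],\qquad(0,c)\cdot\cQ(w,Z)=\int(a\cdot\xi)\,j_c\cdot E' .
\]
Since $\cA V_c=4\pi(j_c,0)$, this proves \eqref{Lid} for $b=0$. The bounds on $\cL$ and $\cQ$ can be read off from the formulas, and the lemma follows.

Finally, \eqref{maxw} and \eqref{curl} give $c\cdot\frac d{d\tau}\ell[B]=-\int N\,j_c\cdot E$. By \eqref{torque}, $\frac d{d\tau}(S+\ell[B])=\om\times\ell[B]$. Since $S$ is parallel to $\om$, this is \eqref{casimir}.

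\section{Proof of Proposition \ref{spec}}
Here $\om=\om_0$, and $Y_c$ and $V_c$ are extended complex-linearly in $c$. We reduce $D$ to six scalar functions of a common form, and then apply the argument principle.

\textit{Block structure.} The unitary involution $(E,B)(\xi)\mapsto(-E(-\xi),B(-\xi))$ commutes with $\cA$. Under it, $Y_a$ is odd and $V_b$ is even. By \eqref{Lid}, $\cK$ is therefore block diagonal. Define a matrix $\chi(s)$ and a scalar $\psi(s)$ by
\[
\bar b\cdot\chi(s)a=\langle Y_b,e^{s\cA}Y_a\rangle,\qquad\psi(s)\,\bar c\cdot b=\langle V_c,e^{s\cA}V_b\rangle .
\]
The second matrix is a scalar by rotation invariance, and $\psi(0)=\kappa$. By \eqref{Lid} and the skew-adjointness of $\cA$, the two blocks of $\cK(s)$ are
\[
a\mapsto-\chi'(s)a,\qquad b\mapsto-\psi'(s)b+\psi(s)\,\om\times b .
\]

By Lemma \ref{huy}, $\chi'$ and $\psi'$ vanish for $s>2R$. (For $\psi'$, take the trace of the second block.) Both $\chi$ and $\psi$ tend to $0$ at infinity, by the Riemann--Lebesgue lemma, and $\chi(-s)=\chi(s)^*$, $\psi(-s)=\psi(s)$. So $\chi$ and $\psi$ are supported in $[-2R,2R]$. Using \eqref{massid} and an integration by parts, we find that the two blocks of $D(\lambda)$ are
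\[
M-\lambda\tilde\chi(\lambda),\qquad\nabla^2\Lambda+\kappa-\tilde\psi(\lambda)\,(\lambda-\om\times).
\]

Both blocks commute with the rotations about the axis of $\om$; if $\om=0$, choose any axis. They are therefore diagonal in an orthonormal basis of $\mathbb C^3$ consisting of the axial vector and the two circular polarizations. Each of the six diagonal entries has the form
\begin{equation}\label{d}
d(\lambda)=d_0-(\lambda-i\Omega)\,\tilde p(\lambda),\qquad p(s)=\langle W,e^{s\cA}W\rangle,
\end{equation}
with $d_0>0$, $\Omega\in\R$ and $W\ne0$. For a basis vector $c$, the data are as follows.
\begin{itemize}
\item In the first block, $W=Y_c$, $d_0=M$ and $\Omega=0$.
\item In the second block, $W=V_c$, $d_0=\bar c\cdot\nabla^2\Lambda\,c+\kappa$, and $\om\times c=i\Omega c$.
\end{itemize}
As $|\lambda|\to\infty$ in $\Re\lambda\ge0$, $d(\lambda)$ tends to the corresponding eigenvalue $d_\infty$ of $\bM_0$. In the first block this is $\cM-\Theta_\parallel$ or $\cM-\Theta_\perp$. In the second block it is positive.

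\textit{The imaginary axis.} The function $p$ is positive definite and has compact support, and $p(0)>0$. Its Fourier transform $\hat p(\nu)=\int_\R e^{-i\nu s}p(s)\,ds$ is therefore nonnegative on $\R$, entire, and not identically zero. Since $p(-s)=\overline{p(s)}$, we have $2\Re\tilde p(i\nu)=\hat p(\nu)$. Hence
\begin{equation}\label{sign}
\Im d(i\nu)=-\tfrac12(\nu-\Omega)\,\hat p(\nu),\qquad d(i\Omega)=d_0>0 .
\end{equation}

\textit{The set $\cN$.} The number $d_\infty$ is a strictly increasing affine function of $m_b$, while $d(\lambda)-d_\infty$ does not depend on $m_b$. By \eqref{sign}, $d(i\nu)$ can vanish only if $\nu\ne\Omega$ is one of the isolated real zeros of $\hat p$. Each such zero accounts for at most one value of $m_b$. Since $d(i\nu)-d_\infty\to0$ as $|\nu|\to\infty$, these values can accumulate only at the value for which $d_\infty=0$, and they are bounded. So $\cN$ is bounded, countable and relatively closed.

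If $\om=0$, then $\Omega=0$, and Fourier transformation shows that $\hat p(\nu)$ is a positive multiple of $|\hat\rho(|\nu|)|^2$ in the first block and of $|\hat\rho'(|\nu|)|^2$ in the second. This justifies the remark on $\cN$ made after Theorem \ref{main}.

\textit{Counting zeros.} Let $m_b\notin\cN$, so that $d_\infty\ne0$ and the curve $\nu\mapsto d(i\nu)$ avoids the origin. By \eqref{sign}, this curve runs from $d_\infty$ to $d_0>0$ in the closed upper half plane, as $\nu$ goes from $-\infty$ to $\Omega$. It then returns to $d_\infty$ in the closed lower half plane. The total change of its argument is thus $0$ if $d_\infty>0$, and $-2\pi$ if $d_\infty<0$.

The imaginary axis, traversed upwards, is the negatively oriented boundary of the right half plane. So $d$ has no zero with $\Re\lambda>0$ if $d_\infty>0$, and exactly one if $d_\infty<0$. The second case never occurs in the second block, and it occurs in the first block precisely when (B) fails. This proves (i) and (ii).

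\begin{thebibliography}{99}
\bibitem{AK1} W.~Appel and M.~K.-H.~Kiessling, Mass and spin renormalization in Lorentz electrodynamics, \emph{Ann. Phys.} 289 (2001), 24--83.
\bibitem{AK2} W.~Appel and M.~K.-H.~Kiessling, Scattering and radiation damping in gyroscopic Lorentz electrodynamics, \emph{Lett. Math. Phys.} 60 (2002), 31--46.
\bibitem{BD} G.~Bauer and D.~D\"urr, The Maxwell--Lorentz system of a rigid charge, \emph{Ann. Henri Poincar\'e} 2 (2001), 179--196.
\bibitem{Fe} E.~Fermi, \"Uber einen Widerspruch zwischen der elektrodynamischen und der relativistischen Theorie der elektromagnetischen Masse, \emph{Phys. Z.} 23 (1922), 340--344.
\bibitem{FG} J.~Fr\"ohlich and Z.~Gang, Ballistic motion of a tracer particle coupled to a Bose gas, \emph{Adv. Math.} 259 (2014), 252--268.
\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
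\bibitem{IKM} V.~Imaikin, A.~Komech and N.~Mauser, Soliton-type asymptotics for the coupled Maxwell--Lorentz equations, \emph{Ann. Henri Poincar\'e} 5 (2004), 1117--1135.
\bibitem{IKS} V.~Imaikin, A.~Komech and H.~Spohn, Rotating charge coupled to the Maxwell field: scattering theory and adiabatic limit, \emph{Monatsh. Math.} 142 (2004), 143--156.
\bibitem{IKV} V.~Imaikin, A.~Komech and B.~Vainberg, On scattering of solitons for the Klein--Gordon equation coupled to a particle, \emph{Comm. Math. Phys.} 268 (2006), 321--367.
\bibitem{KS} A.~Komech and H.~Spohn, Long-time asymptotics for the coupled Maxwell--Lorentz equations, \emph{Comm. Partial Differential Equations} 25 (2000), 559--584.
\bibitem{Ko} E.~Kopylova, On soliton asymptotics for Maxwell--Lorentz equations with rotating particle, arXiv:2609.25391.
\bibitem{KuS} M.~Kunze and H.~Spohn, Post-Coulombian dynamics at order 1.5, arXiv:math-ph/0102004.
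\bibitem{No} J.~S.~Nodvik, A covariant formulation of classical electrodynamics for charges of finite extension, \emph{Ann. Phys.} 28 (1964), 225--319.
\bibitem{Sp} H.~Spohn, \emph{Dynamics of Charged Particles and Their Radiation Field}, Cambridge University Press, 2004.
\end{thebibliography}
\end{document}
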